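# Quadratic variation and the trace formula for fourth order operators with rough coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Badanin and Korotyaev computed the regularized trace of $\partial^4+2\partial p\partial+q$ on $(0,1)$, with $y=y''=0$ at the endpoints, for $p\in W^{4,1}$ and $q\in W^{2,1}$. We treat $p\in L^2$ and $q=\sigma''$ with $\sigma\in L^2$, assuming differentiability only at the two endpoints. The trace acquires a new term $\frac1{16}[p]-\frac18[\sigma]$, where $[f]$ is the mean quadratic variation of $f$. If $q$ is a function or a measure, the trace exists in the Abel sense if and only if $[p]$ exists, and the Badanin–Korotyaev formula holds if and only if $[p]=0$. We also give exact criteria for ordinary and absolute convergence, and the corresponding extension of the Dikii–Gelfand formula.

## 1. Introduction and results

### Known results

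Let $\mu_1\le\mu_2\le\dots$ be the eigenvalues of
$$H=\partial^4+2\partial p\partial+q,\qquad y(0)=y''(0)=y(1)=y''(1)=0,$$
with real coefficients. Put $p_0=\int_0^1p$, $P=\int_0^1(p''+p^2)$ and $V=q-p''/2$. For $p\in W^{4,1}$, $q\in W^{2,1}$ and $\int_0^1q=0$, Badanin and Korotyaev [1, Theorem 1.1] proved
$$\sum_{n\ge1}\Big(\mu_n-((\pi n)^2-p_0)^2+\tfrac12(P+p_0^2)\Big)=-\tfrac14\big(P-p_0^2+V(0)+V(1)\big).\tag{1}$$
The case $H=(-\partial^2-p)^2$ goes back to Dikii and Gelfand for smooth $p$. It is proved in [1, Theorem 3.3] for $p\in W^{3,1}$.

Nazarov, Stolyarov and Zatitskiy [2] computed the change of the trace when an $L^1$ function is added to an operator of any order with regular boundary conditions. Galkovskii and Nazarov [3] did the same for a measure. Combined with [1], these results give (1) in the Cesàro sense for $p\in W^{3,1}$ and a measure $q$ that is regular at the endpoints. This is the widest range I know of for (1). In [2, 3] the coefficient $p$ is the same in both operators, so those results do not address the dependence on $p$. Polyakov [4] obtained analogues of (1) for other boundary conditions.

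For the second order operator $-\partial^2+u'$ with $u\in BV$, Savchuk and Shkalikov [5] discovered that the trace contains $-\frac18$ times the sum of the squared jumps of $u$. At order four, a measure $q$ produces no nonlinear term [3].

### Setting

Let $p,\sigma\in L^2(0,1)$ be real and let $q=\sigma''$. Define $H$ by the form
$$\int_0^1\Big(|y''|^2-2p|y'|^2+\sigma\,(|y|^2)''\Big)dx,\qquad y\in H^2\cap H_0^1.\tag{2}$$
The last two terms are infinitesimally bounded relative to the first, because $\|y\|_\infty+\|y'\|_\infty\le\varepsilon\|y''\|_2+C_\varepsilon\|y\|_2$. Thus $H$ is self-adjoint and semibounded, with compact resolvent. For $q\in L^1$ it is the operator above.

Write
$$f_l=\int_0^1f(x)\cos\pi lx\,dx,\qquad \rho=\sum_{l\ge1}p_l^2=\tfrac12\Big(\int_0^1p^2-p_0^2\Big),\qquad v=\sigma-\frac p2,$$
so that $V=v''$. The *mean quadratic variation* of $f$ is
$$[f]=\lim_{h\downarrow0}\frac1h\int_0^{1-h}\big(f(x+h)-f(x)\big)^2dx,$$
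when this limit exists and is finite. It vanishes on $H^{1/2}$ and on $C^\alpha$ for $\alpha>1/2$. For $f\in BV$ it is the sum of the squared interior jumps.

The following condition gives a meaning to the endpoint values in (1).

**(E)** For $e=0,1$ there are numbers $p(e),v(e),v'(e),V(e)$ such that
$$\frac{p(x)-p(e)}{x-e}\in L^2(0,1),\qquad v(x)=v(e)+v'(e)(x-e)+\tfrac12V(e)(x-e)^2+o\big((x-e)^2\big)\quad(x\to e).$$

Under (E), put $\bar V=v'(1)-v'(0)$ and
$$d_n=\mu_n-(\pi n)^4+2p_0(\pi n)^2+\rho-\bar V,\qquad B=-\frac\rho2+\frac{\bar V}2-\frac{V(0)+V(1)}4.$$
In the setting of [1] we have $P-p_0^2=2\rho-2\bar V$, and (1) reads $\sum d_n=B$.

For rough coefficients $d_n$ can be unbounded, so a summation method is needed. Throughout, $\phi(t)$ is either $e^{-t}$ (Abel summation) or $(1-t)_+^3$ (Riesz summation of order 3).

### New results

**Theorem 1 (trace formula).** *Let $p,\sigma\in L^2$ satisfy (E), and suppose that $[p]$, $[\sigma]$ and $[p+\sigma]$ exist. Then*
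$$\lim_{\varepsilon\downarrow0}\sum_{n\ge1}\phi(\varepsilon n)\,d_n=B+\frac{[p]}{16}-\frac{[\sigma]}8 .$$

**Theorem 2 (necessary and sufficient condition).** *Let $p,\sigma\in L^2$ satisfy (E). Assume either*

*(i) $[\sigma]=0$, which holds whenever $q$ is a finite measure, or*

*(ii) $[\sigma-p]=0$.*

*Then $\sum d_n$ is Abel summable if and only if $[p]$ exists. Its sum is $B+[p]/16$ in case (i) and $B-[p]/16$ in case (ii). In particular, $\sum d_n=B$ holds in the Abel sense if and only if*
$$\int_0^{1-h}\big(p(x+h)-p(x)\big)^2dx=o(h).$$

The next theorem concerns ordinary convergence and does not require (E). Put
$$r_n=\mu_n-(\pi n)^4+2p_0(\pi n)^2+\rho-(2\pi n)^2v_{2n},\qquad \Pi(x)=\int_0^x(p-p_0).$$

**Theorem 3 (ordinary convergence).**

*(a) If $p,\sigma\in BV$, then as $N\to\infty$*
$$\sum_{n\le N}r_n=-\frac\rho2+\frac{[p]}{16}-\frac{[\sigma]}8-\int_{(0,1)}\Pi(x)\,\frac{\sin(2N+1)\pi x}{\sin\pi x}\,dv(x)+o(1).$$

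*(b) If $p,\sigma\in W^{1,1}$, then $\sum r_n$ converges to $-\rho/2$.*

*(c) If $p',\sigma'\in BV$, then, uniformly on bounded sets of such coefficients,*
$$r_n=-2\int_0^1v'\,\Pi\cos2\pi nx\,dx+O(n^{-3/2}).$$

To compare with (1), note that
$$d_n=r_n-\widehat V_n,\qquad \widehat V_n:=\bar V-(2\pi n)^2v_{2n},\tag{3}$$
and that $\widehat V_n=\int_0^1V\cos2\pi nx\,dx$ when $V\in L^1$. By (b), for absolutely continuous $p$ and $\sigma$, the identity $\sum d_n=B$ holds in the ordinary sense exactly when the Fourier series $\bar V+2\sum\widehat V_n$ converges to $\frac12(V(0)+V(1))$. The same equivalence holds for Cesàro summation.

In (c), suppose also that $V\in L^s$ for some $s>1$. Then $v'\Pi\in W^{1,s}$, so $\sum|r_n|<\infty$ by the Hausdorff–Young and Hölder inequalities. Hence $\sum d_n$ converges absolutely exactly when $\sum|\widehat V_n|<\infty$. This contains [1, Theorem 1.1], including its uniformity statement.

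**Corollary (Dikii–Gelfand formula).** *Let $p\in L^2$ have second order Taylor expansions at $0$ and $1$, and put $P=p'(1)-p'(0)+\int_0^1p^2$. Let $\alpha_n$ be the Dirichlet eigenvalues of $-\partial^2-p$. The series*
$$\sum_{n\ge1}\Big(\alpha_n^2-((\pi n)^2-p_0)^2-\tfrac12(P-p_0^2)\Big)$$
*is Abel summable if and only if $[p]$ exists. Its sum is then*
$$\frac{P+p_0^2}4-\frac{p(0)^2+p(1)^2}4-\frac{p''(0)+p''(1)}8-\frac{[p]}{16}.$$

*Proof.* The form $\|y''+py\|_2^2$ is (2) with $\sigma=p+\int_0^x(x-t)p(t)^2dt$. Hence $\mu_n=\alpha_n^2$ up to a finite permutation. Apply Theorem 2(ii). ∎

### Two examples

*The new term is not an artifact of summation.* Let $q=0$ and $p(x)=\operatorname{sgn}(x-\frac12)\cos2\pi x$. Then $p_0=p_{2n}=\bar V=0$, $\rho=\frac14$, $[p]=4$ and $B=-\frac18$. Since $\Pi(\frac12)=0$, the integral in Theorem 3(a) tends to zero. Therefore
$$\sum_{n\ge1}\big(\mu_n-(\pi n)^4+\tfrac14\big)=+\tfrac18$$
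in the ordinary sense, whereas (1) would give $-\frac18$.

*The smoothness exponent $\frac12$ is sharp.* Let $q=0$ and $p(x)=\sin^4(\pi x)\sum_{j\ge1}2^{-j/2}\cos(2^j\pi x)$. Then $p\in C^{1/2}$ and (E) holds. For large $j$ we have $p_{2^j}=\frac3{16}2^{-j/2}$, so $L^{-1}\sum_{l\le L}l^2p_l^2$ has no finite limit. By Lemma 7 below and Theorem 2, the series $\sum d_n$ is not even Abel summable.

## 2. Partial sums for arbitrary $L^2$ coefficients

Put
$$w=2v=2\sigma-p,\qquad z=p-w=2(p-\sigma),\qquad a_l=|p_l|+|\sigma_l|.$$
For $N\ge0$ let $M=2N+1$ and
$$\Delta_N=\{(k,l):\ k,l\ge1,\ \ k\equiv l\!\!\pmod 2,\ \ |k-l|<M<k+l\}.$$
For fixed $l$, the index $k$ takes the $\min(l,M)$ values
$$|M-l|+1,\ |M-l|+3,\ \dots,\ M+l-1,\tag{4}$$
whose sum is $Ml$. Define
$$Y_N=\sum_{\Delta_N}\Big(\frac kl\,p_lw_k-\frac l{2k}\,w_l^2+\frac{kl}{2(k^2+l^2)}\,(z_l^2+z_kz_l)\Big).\tag{5}$$
The sum of the absolute values of the terms is $O(M^2\|a\|^2)$, where $\|a\|$ is the $\ell^2$ norm.

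**Proposition 4.** *For all real $p,\sigma\in L^2$,*
$$\sum_{n\le N}r_n=-\frac\rho2+Y_N+R_N,\qquad R_N\to0.$$
*If $a_l\le A(1+|l|)^{-2}$, then also $R_N-R_{N-1}=O(N^{-3/2})$, uniformly for fixed $A$.*

*Proof.* Let $\lambda_n=(\pi n)^4$. In the basis $\sqrt2\sin\pi nx$, the form (2) has the matrix $\operatorname{diag}(\lambda_n)+W$. With $k=n+m$ and $l=n-m$,
$$\begin{aligned}W_{mn}&=-2\pi^2mn(p_l+p_k)-\pi^2(l^2\sigma_l-k^2\sigma_k)\\&=-\tfrac{\pi^2}2\big(k^2(p_l-w_k)-l^2(p_k-w_l)\big).\end{aligned}\tag{6}$$
In particular $r_n=\mu_n-\lambda_n-W_{nn}+\rho$.

**Step 1: a Hilbert–Schmidt bound.** Put $\nu=N+\frac12$ and $\Lambda=(\pi\nu)^4$. For $y\in\mathbb R$ define
$$K(y)_{mn}=(\lambda_m-\Lambda-iy)^{-1/2}\,W_{mn}\,(\lambda_n-\Lambda-iy)^{-1/2},\qquad t=1+|y|/\nu^3.$$
We claim that
$$\|K(y)\|_{HS}\le C\|a\|\,\nu^{-1}t^{-3/8}.\tag{7}$$
The numbers $\delta_n=|\lambda_n-\Lambda-iy|$ satisfy $\delta_n\ge c\big(|n-\nu|\max(n,\nu)^3+\nu^3t\big)$. Hence
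$$\sum\delta_n^{-2}\le C\nu^{-6}t^{-1},\qquad \sum\delta_n^{-1}\le C(\nu^3t)^{-3/4}.$$
By (6),
$$\|K\|_{HS}^2\le C\sum_{m\le n}\frac{n^4(a_{n-m}^2+a_{n+m}^2)}{\delta_m\delta_n}.$$
For $n\le2\nu$ use $2/(\delta_m\delta_n)\le\delta_m^{-2}+\delta_n^{-2}$. These terms contribute at most $C\|a\|^2\nu^{-2}t^{-1}$. For $n>2\nu$ use $n^4\le C\delta_n$. These terms contribute at most $C\|a\|^2(\nu^3t)^{-3/4}$. This proves (7).

**Step 2: expansion.** For $j\ge3$ define
$$T_j(N)=\frac{(-1)^j}{2\pi j}\int_{\mathbb R}\operatorname{Tr}K(y)^j\,dy.\tag{8}$$
Since $3j/8>1$, (7) gives
$$|T_j(N)|\le(C\|a\|)^j\nu^{3-j}.\tag{9}$$
As $K$ is linear in $(p,\sigma)$, (7) also shows that $T_3$ and $T_4$ are Lipschitz on bounded subsets of $L^2\times L^2$, uniformly in $N$.

For nonzero real $b_1,\dots,b_j$ with $j\ge2$, put
$$I(b_1,\dots,b_j)=\frac1{2\pi}\int_{\mathbb R}\frac{dy}{(b_1-iy)\cdots(b_j-iy)}.$$
This vanishes when all arguments have the same sign. For $b<0<c$,
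$$I(b,c)=-\frac1{c-b},\qquad I(b,c,b_3,\dots)=\frac{I(b,b_3,\dots)-I(c,b_3,\dots)}{c-b}.\tag{10}$$

Take $N$ so large that $\|K\|_{HS}\le\frac12$, and first truncate all matrices to size $J>N$. For $0\le u\le1$, the number $\Lambda$ is not an eigenvalue of $\operatorname{diag}(\lambda_n)+uW$. So exactly $N$ eigenvalues $\mu_n^{(J)}$ of the truncated operator lie below $\Lambda$. As in Coulson's integral formula [6], the identity $\int_{\mathbb R}\log\frac{|b-iy|}{|c-iy|}\,dy=\pi(|b|-|c|)$ gives
$$\frac1\pi\int_{\mathbb R}\log|\det(1+K^{(J)})|\,dy=\sum_{n\le J}W_{nn}-2\sum_{n\le N}(\mu_n^{(J)}-\lambda_n).$$

Expand the logarithm in traces of powers of $K^{(J)}$. The linear term contributes $\sum_{n\le J}W_{nn}-2\sum_{n\le N}W_{nn}$, and the quadratic term is computed by (10). Now let $J\to\infty$. Sine polynomials are a form core, so $\mu_n^{(J)}\to\mu_n$ by the min–max principle. For the terms with $j\ge3$, (7) gives dominated convergence. We obtain
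$$\sum_{n\le N}(\mu_n-\lambda_n-W_{nn})=-\sum_{m\le N<n}\frac{W_{mn}^2}{\lambda_n-\lambda_m}+\sum_{j\ge3}T_j(N).\tag{11}$$

**Step 3: the quadratic term.** Since $\lambda_n-\lambda_m=\pi^4kl(k^2+l^2)/2$, (6) gives
$$\frac{W_{mn}^2}{\lambda_n-\lambda_m}=\frac12\Big(\frac kl(p_l-w_k)^2+\frac lk(p_k-w_l)^2-\frac{kl}{k^2+l^2}(z_k+z_l)^2\Big).$$
The right side is symmetric in $k,l$ and vanishes for $k=l$. The pairs $m\le N<n$ correspond to the half $l<k$ of $\Delta_N$. By (4), $\sum_{\Delta_N}(k/l)p_l^2=M\rho$. So the quadratic term in (11) equals $-M\rho/2+Y_N$, and $R_N=\sum_{j\ge3}T_j(N)$ for large $N$.

**Step 4: the cubic and quartic terms.** Let $j\in\{3,4\}$. Suppose first that $p,\sigma$ are cosine polynomials of degree at most $L$, where $L\ge1$ and $N\ge10L$. We have
$$T_j=\frac{(-1)^j}j\sum W_{n_1n_2}\cdots W_{n_jn_1}\,I(\lambda_{n_1}-\Lambda,\dots,\lambda_{n_j}-\Lambda).$$
Put $x_i=n_i-\nu\in\mathbb Z+\frac12$, $l_i=x_{i+1}-x_i$ (cyclically) and $D=\max|l_i|$. In a nonzero term, $D\le L$ and the $x_i$ take both signs, so $|x_i|\le2D$. These conditions define a finite set of tuples $(x_i)$ that does not depend on $N$.

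With $\eta=1/\nu$, the entries and gaps that occur are
$$W_{\nu+x,\nu+x'}=-\pi^2\nu^2\big(2(1+\eta x)(1+\eta x')p_{x-x'}+\eta^2(x-x')^2\sigma_{x-x'}\big),$$
$$\lambda_{\nu+x}-\lambda_{\nu+x'}=\pi^4\nu^3(x-x')(2+\eta x+\eta x')\big((1+\eta x)^2+(1+\eta x')^2\big).$$
By (10), $I$ is a signed sum of boundedly many products of $j-1$ inverse gaps, each with $x'<0<x$. The pattern of this sum depends only on the signs of the $x_i$. Thus
$$T_j(N)=\nu^{3-j}F_j(1/\nu),$$
where $F_j$ is a rational function independent of $N$.

For $0\le\eta\le1/(10L)$, each term of $F_j$ and its derivative are bounded by $CD\prod a_{l_i}$. There are at most $2D$ tuples with given differences $l_i$. Since $\sum l_i=0$, the second largest $|l_i|$ is at least $D/3$. Cauchy–Schwarz therefore gives
$$|F_j|+|F_j'|\le C\sum_{l_1+\dots+l_j=0}D^2\prod a_{l_i}\le C\Big(\sum l^2a_l^2\Big)\Big(\sum a_l\Big)^{j-2}.\tag{12}$$
Moreover, $F_3(0)$ is a constant multiple of $\sum p_{l_1}p_{l_2}p_{l_3}I(x_1,x_2,x_3)$. The reflection $x_i\mapsto-x_i$ preserves each $p_{l_i}$ and reverses the sign of $I$. Hence $F_3(0)=0$.

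So $T_3(N)\to0$ for cosine polynomials. By the uniform Lipschitz bound, the same holds for all $p,\sigma\in L^2$. Together with (9), this gives $R_N\to0$.

Finally, let $a_l\le A(1+|l|)^{-2}$. Truncating the cosine series at $L=\lfloor(N-1)/10\rfloor$ changes $T_j(N)$ and $T_j(N-1)$ by $O(N^{-3/2})$ for $j=3,4$. For the truncated coefficients, (12) gives $T_j(N)-T_j(N-1)=O(N^{-2})$. The terms with $j\ge5$ add up to $O(N^{-2})$ by (9). ∎

## 3. Proof of Theorem 3

We shall use the functions
$$\gamma_1(t)=\int_{|1-t|}^{1+t}\frac{ds}s=\log\Big|\frac{1+t}{1-t}\Big|,\qquad \gamma_2(t)=\int_{|1-t|}^{1+t}\frac{s\,ds}{s^2+t^2}=\log\Big|\frac{1+(1+i)t}{1-(1+i)t}\Big|,$$
and their Mellin transforms $m_j(\xi)=\int_0^\infty\gamma_j(t)t^{i\xi-1}dt$ for $\xi\in\mathbb R$.

The function $\log\big|\frac{1+e^{i\theta}t}{1-e^{i\theta}t}\big|$ is invariant under $t\mapsto1/t$ and equals $2\sum_{j\text{ odd}}t^j\cos(j\theta)/j$ for $t<1$. For $0\le\theta\le\pi/2$, its Mellin transform is therefore
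$$4\sum_{j\ge1\text{ odd}}\frac{\cos j\theta}{j^2+\xi^2}=\frac{\pi\sinh((\frac\pi2-\theta)\xi)}{\xi\cosh(\pi\xi/2)}.$$
Hence
$$m_1(\xi)=\frac{\pi\sinh(\pi\xi/2)}{\xi\cosh(\pi\xi/2)},\qquad m_2(\xi)=2^{-i\xi/2}\,\frac{\pi\sinh(\pi\xi/4)}{\xi\cosh(\pi\xi/2)}.\tag{13}$$
In particular $m_1(0)=\pi^2/2$ and $m_2(0)=\pi^2/4$.

If $[p]$, $[\sigma]$ and $[p+\sigma]$ exist, then $[\,\cdot\,]$ is a quadratic form on the span of $p$ and $\sigma$. Expanding it, the mixed terms cancel and we get
$$\frac{[z]}{32}-\frac{[w]}{16}=\frac{[p]}{16}-\frac{[\sigma]}8.\tag{14}$$

**Proof of (a).** Write $Y_N=C_N+Z_N$, where $C_N=\sum_{\Delta_N}(k/l)p_lw_k$. For $f\in BV$,
$$\pi kf_k=-\int_{(0,1)}\sin\pi kx\,df(x).\tag{15}$$
The sum of $\sin\pi kx$ over the values (4) is $\sin\pi Mx\,\sin\pi lx/\sin\pi x$. Also $\Pi(x)=\frac2\pi\sum_{l\ge1}l^{-1}p_l\sin\pi lx$, with uniform convergence. Hence
$$C_N=-\int_{(0,1)}\Pi(x)\,\frac{\sin\pi Mx}{\sin\pi x}\,dv(x).\tag{16}$$
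The remaining part is
$$Z_N=\frac12\sum_{\Delta_N}\Big(-\frac{(lw_l)^2}{kl}+\frac{k\,(lz_l)^2}{l(k^2+l^2)}+\frac{(kz_k)(lz_l)}{k^2+l^2}\Big).\tag{17}$$

For $f\in BV$, (15) and dominated convergence give three facts.

- The sequence $lf_l$ is bounded.
- Its Cesàro mean along either parity class is $0$.
- The Cesàro mean of $(lf_l)^2$ is $[f]/(2\pi^2)$. This is Wiener's theorem: for $x,x'\in(0,1)$, the mean of $\sin\pi lx\,\sin\pi lx'$ is $\frac12$ if $x=x'$ and $0$ otherwise.

Each summand in (17) is $O(1/(kl))$. By (4), the terms with $\min(k,l)\notin[\delta M,M/\delta]$ contribute $O(\delta)$, uniformly in $N$.

The remaining terms form weighted Riemann sums in the variables $(s,t)=(k/M,l/M)$. They run over a bounded part of $\{|s-t|<1<s+t\}$ on which the three kernels are bounded and continuous. For any rectangle $\mathcal R$ in the quadrant, the facts above give
$$\frac1{M^2}\sum_{\substack{(k,l)\in M\mathcal R\\k\equiv l}}(lf_l)^2\to\frac{|\mathcal R|\,[f]}{4\pi^2},\qquad \frac1{M^2}\sum_{\substack{(k,l)\in M\mathcal R\\k\equiv l}}(kz_k)(lz_l)\to0.$$
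Approximate the truncated kernels by step functions and then let $\delta\to0$. This yields
$$Z_N\to\frac{m_2(0)[z]-m_1(0)[w]}{8\pi^2}=\frac{[z]}{32}-\frac{[w]}{16}.$$
Now (a) follows from Proposition 4, (14) and (16).

**Proof of (b).** Here $[p]=[\sigma]=0$ and $v'\Pi/\sin\pi x\in L^1$. Apply (a) and the Riemann–Lebesgue lemma.

**Proof of (c).** Now $a_l=O((1+|l|)^{-2})$. By (16),
$$C_N-C_{N-1}=-2\int_0^1v'\Pi\cos2\pi Nx\,dx.$$
By Proposition 4 it suffices to show that $Z_N-Z_{N-1}=O(N^{-2})$.

Consider the first two terms in (17). For $l\le N$, passing from $N-1$ to $N$ shifts each of the $l$ values (4) by $2$, and these values are at least $N$. The $k$-derivatives of $1/k$ and $k/(k^2+l^2)$ are $O(k^{-2})$. So the total change is $O(N^{-2}\sum l^2a_l^2)$. For $l>N$, at most two values of $k$ enter or leave, and the total change is $O(\sum_{l>N}la_l^2)=O(N^{-2})$.

The third term in (17) is itself small. By symmetry take $l\le k$, so that $k\ge\max(l,M/2)$ and there are at most $l$ values of $k$. The term is then $O\big(\sum_l\max(l,M)^{-3}\big)=O(N^{-2})$. ∎

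## 4. Weighted sums

From now on assume (E). Let $\mathcal X$ be the space of real $f\in L^2$ such that $(f-f(e))/(x-e)\in L^2$ for $e=0,1$ and suitable constants $f(e)$. It contains $p$ and $v$, and hence also $\sigma,w,z$.

**Lemma 5.** *As $\varepsilon\downarrow0$,*
$$\sum_{n\ge1}\phi(\varepsilon n)\widehat V_n\to\tfrac14\big(V(0)+V(1)\big)-\tfrac12\bar V.$$

*Proof.* For a polynomial $v$, this is Dirichlet's theorem for the Fourier series of $v''$ at $0$. Subtracting a polynomial of degree at most five, we may therefore assume that $v(x)=o((x-e)^2)$ at both endpoints. Extend $v$ with period $1$.

The fourth derivative of $\psi(t)=t^2\phi(|t|)$ is a finite measure. So $\hat\psi(x)=\int\psi(t)e^{2\pi itx}dt$ is $O((1+|x|)^{-4})$. Poisson summation gives
$$2\sum_{n\ge1}\phi(\varepsilon n)n^2v_{2n}=\varepsilon^{-3}\int_{\mathbb R}v(x)\hat\psi(x/\varepsilon)\,dx.$$
The part $|x|<\delta$ is at most $C\sup_{0<|x|<\delta}|v(x)|/x^2$, and the rest is $O_\delta(\varepsilon)$. So the limit is $0$. ∎

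For $s,t>0$ put $\Phi(s,t)=\phi(|s-t|/2)-\phi((s+t)/2)$ and
$$g_1(t)=\frac1t\int_0^\infty\Phi(s,t)\,\frac{ds}s,\qquad g_2(t)=\frac1t\int_0^\infty\Phi(s,t)\,\frac{s\,ds}{s^2+t^2}.$$
Since $0\le\Phi\le C\min(s,t,1)e^{-|s-t|/2}$, these functions are continuous and
$$0\le g_2\le g_1\le C\omega,\qquad \omega(t):=\log(1+t^{-2}).\tag{18}$$
The function $\omega$ is decreasing and integrable on $(0,\infty)$.

Write $\tilde g(\xi)=\int_0^\infty g(t)t^{i\xi}dt$. The conditions $|s-t|<2r<s+t$ and $|2r-t|<s<2r+t$ are equivalent. So Fubini's theorem gives $tg_j(t)=-\int_0^\infty\phi'(r)\gamma_j(t/2r)\,dr$, and
$$\tilde g_j(\xi)=-m_j(\xi)\int_0^\infty\phi'(r)(2r)^{i\xi}dr.\tag{19}$$
In particular $\int g_1=\pi^2/2$ and $\int g_2=\pi^2/4$. Finally, put
$$Q_\varepsilon(f;g)=\varepsilon\sum_{l\ge1}l^2f_l^2\,g(\varepsilon l).$$

**Lemma 6.** *Under (E) alone, as $\varepsilon\downarrow0$,*
$$\sum_{n\ge1}\phi(\varepsilon n)d_n=B+\tfrac14\big(Q_\varepsilon(z;g_2)-Q_\varepsilon(w;g_1)\big)+o(1).$$

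*Proof.* The weights $\phi(\varepsilon N)-\phi(\varepsilon(N+1))$, $N\ge0$, are nonnegative and sum to $1$, and each tends to $0$. Average Proposition 4 with these weights. For $k\equiv l$ we have $(k,l)\in\Delta_N$ exactly when $|k-l|/2\le N<(k+l)/2$. Hence
$$\sum_n\phi(\varepsilon n)r_n=-\frac\rho2+\sum_{k\equiv l}\Phi(\varepsilon k,\varepsilon l)\Big(\frac kl\,p_lw_k-\frac l{2k}\,w_l^2+\frac{kl\,(z_l^2+z_kz_l)}{2(k^2+l^2)}\Big)+o(1).\tag{20}$$
The bound stated after (5) justifies the rearrangement.

*The kernels.* Up to constant factors, the kernels in (20) are $\kappa(\varepsilon k,\varepsilon l)$, where $\kappa=\Phi\,\theta$ and $\theta(s,t)$ is one of $s/t$, $t/s$, $st/(s^2+t^2)$. Write $\Phi=\min(s,t)\Psi$ with
$$\Psi(s,t)=-\int_0^1\phi'\big(\tfrac12|s-t|+u\min(s,t)\big)\,du.$$
Since $|\phi'(r)|+|\phi''(r)|\le Ce^{-r}$, we have $|\Psi|+|\nabla\Psi|\le Ce^{-|s-t|/2}/(1+\min(s,t))$. The function $\min(s,t)\theta(s,t)$ is Lipschitz and vanishes at the origin. So $\kappa$ is Lipschitz on the closed quadrant, and
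$$\kappa(0,0)=0,\qquad |\kappa|+|\nabla\kappa|\le Ce^{-|s-t|/4}.\tag{21}$$

*The terms with $p_lw_k$ and $z_kz_l$ tend to zero.* We use the factorization from Chernoff's proof of the convergence of Fourier series [7]. Any $f\in\mathcal X$ can be written as $f=c_0+c_1\cos\pi x+u(x)\sin\pi x$ with $u\in L^2$. Thus for $k\ge1$,
$$f_k=F_k-F_{k+2},\qquad F_k=\frac{c_1}2\delta_{k1}-\frac12\int_0^1u\sin\pi(k-1)x\,dx,$$
and $F\in\ell^2$. It therefore suffices to show that, for $F,G\in\ell^2$,
$$\mathcal B_\varepsilon(F,G)=\sum_{k\equiv l}\kappa(\varepsilon k,\varepsilon l)(F_k-F_{k+2})(G_l-G_{l+2})\to0.$$

Sum by parts in $k$. By (21), the differenced kernel is $O(\varepsilon e^{-\varepsilon|k-l|/4})$, so it is bounded on $\ell^2$ uniformly in $\varepsilon\le1$ by Schur's test. The boundary terms, with $k=1,2$, are $O(\|F\|\|G\|)$ after a summation by parts in $l$. So the forms $\mathcal B_\varepsilon$ are uniformly bounded on $\ell^2\times\ell^2$. They tend to zero on finitely supported sequences, because $\kappa(0,0)=0$. By density they tend to zero for all $F,G$.

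*The terms with $w_l^2$ and $z_l^2$.* Let $j=1$ for $\theta=t/s$, and $j=2$ for $\theta=st/(s^2+t^2)$. By (21), the two quantities
$$\sum_{k\equiv l}\kappa(\varepsilon k,\varepsilon l)\qquad\text{and}\qquad\frac1{2\varepsilon}\int_0^\infty\kappa(s,\varepsilon l)\,ds=\tfrac12\varepsilon l^2g_j(\varepsilon l)$$
differ by $O(1)$, uniformly in $\varepsilon$ and $l$. For fixed $l$, both tend to zero. Indeed, the first is at most $C\varepsilon l^2\sum_ke^{-\varepsilon|k-l|/2}/k$, and the second is controlled by (18).

Since $\sum(w_l^2+z_l^2)<\infty$, dominated convergence lets us replace the first quantity by the second in (20), with error $o(1)$. The lemma now follows from (3) and Lemma 5. ∎

## 5. Proofs of Theorems 1 and 2

Let $\mathcal G$ be the class of continuous functions $g$ on $(0,\infty)$ with $|g|\le C\omega$. Call $g\in\mathcal G$ a *Wiener kernel* if $g\ge0$, $\inf_{(0,1]}g>0$, and $\tilde g$ has no real zeros.

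We use Wiener's second Tauberian theorem [8] in the following form. Let $\mathcal M$ be the class of continuous functions $k$ on $\mathbb R$ with $\sum_n\max_{[n,n+1]}|k|<\infty$. Let $\alpha$ be a positive measure with $\sup_x\alpha([x,x+1])<\infty$. Suppose that $(k*\alpha)(x)\to A\int k$ as $x\to+\infty$ for one $k\in\mathcal M$ whose Fourier transform has no zeros. Then the same holds for every $k\in\mathcal M$.

The next lemma is essentially Wiener's.

**Lemma 7.** *For $f\in\mathcal X$ and $A\in\mathbb R$, the following are equivalent.*

1. *$[f]$ exists and equals $2\pi^2A$.*
2. *$L^{-1}\sum_{l\le L}l^2f_l^2\to A$ as $L\to\infty$.*
3. *$Q_\varepsilon(f;g)\to A\int g$ for every $g\in\mathcal G$.*
4. *$Q_\varepsilon(f;g)\to A\int g$ for some Wiener kernel $g$.*

*Proof.* Assume 2. Then the limit in 3 holds for step functions, and $\sum_{l\le L}l^2f_l^2\le CL$. By summation by parts and the monotonicity of $\omega$, the terms with $\varepsilon l\notin[\delta,1/\delta]$ contribute at most $C(\int_0^\delta\omega+\delta)$. Uniform approximation by step functions on $[\delta,1/\delta]$ gives 3.

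Assume 4. Positivity of $g$ gives $\sum_{l\le L}l^2f_l^2\le CL$. Apply Wiener's theorem with
$$\alpha=\sum_{l\ge1}lf_l^2\,\delta_{\log l},\qquad k(x)=e^{-x}g(e^{-x}),\qquad \varepsilon=e^{-x}.$$
It gives 3. Squeezing the indicator of $(0,1]$ between continuous functions shows that 3 implies 2.

Finally, let $g_0(t)=t^{-2}\sin^2(\pi t/2)$. We have $\int g_0=\pi^2/4$. For $\xi\ne0$ and $s=i\xi-1$,
$$\tilde g_0(\xi)=-\tfrac12\pi^{-s}\Gamma(s)\cos(\pi s/2)\ne0.$$
So $g_0$ is a Wiener kernel. Parseval's identity for the even $2$-periodic extension of $f$ gives
$$\frac1h\int_0^{1-h}\big(f(x+h)-f(x)\big)^2dx=8\,Q_h(f;g_0)+o(1).$$
The error comes from increments across $0$ and $1$, and it is $o(1)$ because $f\in\mathcal X$. Thus 3 implies 1, and 1 implies 4. ∎

**Proof of Theorem 1.** By Lemmas 6 and 7 and by (19), the limit is
$$B+\frac1{8\pi^2}\Big(\frac{\pi^2}4[z]-\frac{\pi^2}2[w]\Big).$$
Apply (14). ∎

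The converse in Theorem 2 requires the relevant kernels to be positive and to have zero-free Mellin transforms.

**Lemma 8.** *Let $\phi(t)=e^{-t}$. Then $g_1$ and $g_*=4g_2-g_1$ are Wiener kernels, and both are at least $c\,\omega$ for some $c>0$.*

*Proof.* By (19), $\tilde g_j(\xi)=2^{i\xi}\Gamma(1+i\xi)m_j(\xi)$. By (13), $m_1$ has no real zeros, and
$$4m_2(\xi)-m_1(\xi)=\frac{2\pi\sinh(\pi\xi/4)}{\xi\cosh(\pi\xi/2)}\Big(2\cdot2^{-i\xi/2}-\cosh\frac{\pi\xi}4\Big).$$
A real zero would require both $\cosh(\pi\xi/4)=2$ and $\xi\in(4\pi/\log2)\mathbb Z$. The first condition forces $0<|\xi|<2$, so this is impossible.

For the lower bound, note that $\Phi(s,t)=2e^{-\max(s,t)/2}\sinh(\min(s,t)/2)$. With $\chi(u)=(3u^2-1)/(u^2+1)$, this gives
$$\tau g_*(2\tau)=e^{-\tau}\int_0^1\frac{\sinh\tau u}u\,\chi(u)\,du+\sinh\tau\int_1^\infty\frac{e^{-\tau u}}u\,\chi(u)\,du.$$
We have $\int_0^1\chi=3-\pi$ and $\int_0^1u^2\chi=\pi-3>0$. Since $\chi$ changes sign once, from minus to plus, it follows that $\int_0^1u^{2j}\chi>0$ for every $j\ge1$. Expanding $\sinh$ in its power series shows that the first term is at least $-(\pi-3)\tau e^{-\tau}$.

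Since $\chi\ge1$ on $[1,\infty)$, the second term is at least
$$E(\tau):=\sinh\tau\int_1^\infty\frac{e^{-\tau u}}u\,du\ \ge\ \frac{e^{-\tau}\sinh\tau}{1+\tau}\ \ge\ \tfrac12\tau e^{-\tau}.$$
Here we used $1/u\ge e^{1-u}$ and $\sinh\tau/\tau\ge1+\tau^2/6\ge(1+\tau)/2$.

As $2(\pi-3)<\frac12$, we get $\tau g_*(2\tau)\ge E(\tau)/2$. Directly from the definition, $\tau g_1(2\tau)\ge E(\tau)$. The positive function $E(\tau)/\tau$ is asymptotic to $\log(1/\tau)$ at $0$ and to $1/(2\tau^2)$ at infinity. Hence it is comparable to $\omega(2\tau)$. ∎

**Proof of Theorem 2.** Suppose that $[p]$ exists. By Minkowski's inequality, $[p+\sigma]=[p]$ in case (i), while $[\sigma]=[p]$ and $[p+\sigma]=4[p]$ in case (ii). Theorem 1 then gives the stated sums.

Conversely, suppose that $\sum d_n$ is Abel summable, and take $\phi(t)=e^{-t}$.

- In case (i), put $u=\sigma$ and $g=g_*$. Then $z=2p-2u$ and $w=-p+2u$.
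- In case (ii), put $u=\sigma-p$ and $g=g_1$. Then $z=-2u$ and $w=p+2u$.

In both cases $[u]=0$, so $Q_\varepsilon(u;\omega)\to0$ by Lemma 7. By (18) and Cauchy–Schwarz,
$$Q_\varepsilon(z;g_2)-Q_\varepsilon(w;g_1)=\pm Q_\varepsilon(p;g)+O\Big(\sqrt{Q_\varepsilon(p;\omega)\,Q_\varepsilon(u;\omega)}+Q_\varepsilon(u;\omega)\Big),$$
with the plus sign in case (i) and the minus sign in case (ii). By Lemma 8, $Q_\varepsilon(p;\omega)\le CQ_\varepsilon(p;g)$, so the error is $o(1+Q_\varepsilon(p;g))$. Lemma 6 now gives
$$\sum_{n\ge1}e^{-\varepsilon n}d_n=B\pm\big(\tfrac14+o(1)\big)Q_\varepsilon(p;g)+o(1).$$
Hence $Q_\varepsilon(p;g)$ has a finite limit. Since $g$ is a Wiener kernel, Lemma 7 shows that $[p]$ exists. ∎

## References

1. A. Badanin, E. Korotyaev, *Trace formulas for fourth order operators on unit interval, II*, arXiv:1412.4951.
2. A. I. Nazarov, D. M. Stolyarov, P. B. Zatitskiy, *Tamarkin equiconvergence theorem and trace formula revisited*, arXiv:1210.8097.
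3. E. D. Galkovskii, A. I. Nazarov, *A trace formula for higher order ordinary differential operators*, Sb. Math. 212 (2021), 676–697; arXiv:1905.08558. See also arXiv:1612.02410.
4. D. M. Polyakov, *Spectral asymptotics and a trace formula for a fourth-order differential operator corresponding to thin film equation*, Monatsh. Math. 202 (2023); *On the spectral properties of a fourth-order self-adjoint operator*, Differ. Equ. 59 (2023).
5. A. M. Savchuk, A. A. Shkalikov, *Trace formula for Sturm–Liouville operators with singular potentials*, Math. Notes 69 (2001).
6. C. A. Coulson, *On the calculation of the energy in unsaturated hydrocarbon molecules*, Proc. Cambridge Philos. Soc. 36 (1940), 201–203.
7. P. R. Chernoff, *Pointwise convergence of Fourier series*, Amer. Math. Monthly 87 (1980), 399–400.
8. N. Wiener, *The Fourier Integral and Certain of Its Applications*, Cambridge University Press, 1933.
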